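\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\begin{center}
{\large\bf $N/D$ Description of Coupled Two Meson Amplitudes\\
with their Unphysical Cuts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The partial wave dispersion relation with prescribed unphysical cuts is studied
for any number of coupled channels. The thresholds may differ, and the cuts may
be complex or overlap the unitarity cut of a lighter channel. It is proved that
a unitary amplitude without poles on the physical sheet exists if and only if
two explicit symmetric kernels, built from the unphysical cuts, are bounded above
by one. When both bounds are strict, and under a mild decay condition, all such
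amplitudes are given by one formula. It contains the solutions of two Fredholm
equations and an arbitrary Stieltjes matrix function, which carries the whole
CDD ambiguity and the inelasticity. Without unphysical cuts it becomes the
formula of Oller and Oset. When the bounds fail, the eigenvalues larger than one
count the ghosts and bound states that no choice of CDD poles can avoid. The
matching to chiral symmetry is then considered, and sharp limits for the slope at
the Adler zero are derived. Finally, an explicit condition is given for the
convergence of the expansion in powers of the unphysical cuts.
\end{abstract}

\section{Introduction}

A two meson partial wave has a right hand cut, fixed by unitarity, and
unphysical cuts, which come from crossing. In ref.~\cite{OO} Oller and Oset
dropped the latter and obtained from the N/D method \cite{CM,Bj} the general form
\begin{equation}
\label{OO}
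T(s)=\big[\,T^\infty(s)^{-1}+g(s)\,\big]^{-1}.
\end{equation}
Here $g$ is the two meson loop function and $T^\infty$ is a rational matrix whose
zeros are the CDD poles \cite{CDD}. They matched $T^\infty$ to Chiral
Perturbation Theory ($\chi$PT) with resonances and described the scalar sector.
The unphysical cuts were estimated at one loop and regarded as a perturbation.
Two things are left open by eq.~(\ref{OO}): what replaces it when these cuts are
kept, and when the amplitude is free of spurious poles (ghosts) on the physical
sheet. The same formula is still the basis of current K-matrix analyses
\cite{HSS}.

The unphysical cuts have since been included in several ways. They can be put
inside the inverse matrix of eq.~(\ref{OO}), but in coupled channels they then
spread to matrix elements which should not have them \cite{PRR}. They can be
calculated exactly for a non-relativistic potential \cite{OE}. They can also be
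expanded in a conformal variable and used as input of the N/D equations
\cite{GL,DDV}. This describes the $\sigma$, $\kappa$ and $f_0(980)$ well, but the
absence of ghosts has to be checked after each solution is found \cite{DDV}. The
recent coupled channel parametrization of ref.~\cite{Wu} includes one particle
exchange, provided that the left and right hand cuts do not overlap. None of
these works decides whether a ghost free amplitude exists for a given input, or
describes all such amplitudes.

There is also an older literature on the solubility of partial wave dispersion
relations \cite{FW,Bal}, and the N/D equations with overlapping cuts were treated
in ref.~\cite{JW}. For one channel, unitarity says that $|S|\leq1$ on the cut. The
question is then a version of the Nehari problem, solved in terms of a Hankel
operator in refs.~\cite{Neh,AAK}. Methods of this kind were applied to amplitudes
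by Ciulli, Nenciu and others \cite{CN}, and we do not claim the one channel
criterion as new. With different thresholds this reduction is not available,
because between two thresholds only the block of the open channels is bounded. To
our knowledge no necessary and sufficient condition, and no complete description
of the ghost free solutions, has been given in this case. It is the one needed for
$\pi\pi$, $K\bar K$, $\eta\eta$ and for $K\pi$, $K\eta$.

We give both here. The key step, in {\bf section 2}, is to show that unitarity
with several thresholds is equivalent to a pair of matrix inequalities in the
complex plane. They have the form of Potapov's fundamental matrix inequality
\cite{Kov}, in the version with two operators developed by Dyukarev for Stieltjes
functions \cite{Dyu}. The algebra which solves them is modelled on those works,
although we derive it in full. The outcome is eq.~(\ref{main}), the extension of
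eq.~(\ref{OO}) to amplitudes with unphysical cuts. In {\bf section 3} we obtain
the existence criterion and count the ghosts when it fails. In {\bf section 4} we
match to chiral symmetry, and in {\bf section 5} we discuss the expansion in the
unphysical cuts. All the results are analytic and no fit to data is made.

\section{Formalism}

Let there be $n$ channels with thresholds $s_1\leq\dots\leq s_n$. We use the
variable $z=s-s_1$ and write $x,y$ for its values on the right hand cut. The
symmetric $n\times n$ partial wave matrix is split as
\begin{equation}
\label{disp}
T(z)=B(z)+R(z),\qquad
R(z)=c+\frac1\pi\int_0^\infty\frac{d\mu(x)}{x-z}.
\end{equation}
The input $B$ is the contribution of the unphysical cuts. The unknown $R$ is a
{\it Stieltjes function}: $c\geq0$ is a real symmetric matrix, $\mu\geq0$ is a
real symmetric matrix measure on $[0,\infty)$, and $\int d\mu/(1+x)$ is finite.
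Thus $R$ has no singularity off the right hand cut.

With $\Im A=(A-A^\dagger)/2i$, unitarity reads
\begin{equation}
\label{unit}
\Im R(x+i0)\geq T(x+i0)^\dagger\,w(x)\,T(x+i0)
\qquad\hbox{for almost all }x>0.
\end{equation}
For an S-wave, $w$ is the diagonal matrix of phase space factors
$\rho_i=p_i/8\pi\sqrt s$, each one zero below its threshold. The inequality leaves
room for channels which are not included. A Stieltjes function that obeys
eq.~(\ref{unit}) will be called a {\it solution}. It is {\it exactly unitary} if
equality holds.

Only the rows of $T$ which belong to open channels enter the right side of
eq.~(\ref{unit}). Hence $B_{ij}$ is needed only above the lower of the thresholds
$s_i$, $s_j$, and we assume that there it is real, symmetric and continuously
differentiable. We continue it smoothly down to $x=0$ in any way, since these
values never contribute. This admits the circular cut of $K\pi$. It also admits
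the left hand cut of $K\bar K\to K\bar K$, which reaches $s=4m_K^2-4m_\pi^2$ and
overlaps the $\pi\pi$ cut.

Of the weight we assume only that each $w_i$ is continuous and positive on a
non-empty open interval $\Delta_i\subset(0,\infty)$ and zero elsewhere. This covers
three further situations.
\begin{itemize}
\item For angular momentum $L$ one uses $p^{-L}Tp^{-L}$, as in ref.~\cite{OO},
and $w=\rho\,p^{2L}$.
\item If $k$ subtraction constants are given at a point $z_0<0$, one includes the
subtraction polynomial in $B$, divides $T$ by $(z-z_0)^k$ and multiplies $w$ by
$(x-z_0)^k$.
\item If unitarity is imposed only up to some energy, $w$ is set to zero above it.
\end{itemize}

We call the data {\it regular} if $w$ is bounded, $w(x)/x$ is integrable near
$x=0$, and
\begin{equation}
\label{reg}
|B(x)|+(1+x)|B'(x)|\leq C(1+x)^{-\gamma}
\end{equation}
for some $\gamma>0$. We may take $\gamma<1/2$. S-waves with the full phase space
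are regular for scalar exchanges, and for the conformal expansions of
ref.~\cite{DDV} once their value at infinity is removed from $B$. A subtraction
in $R$ gives no further solutions in this case (Appendix A). With a finite range of
unitarity any $B$, $L$ and $k$ give regular data, because $B$ can be modified beyond
that range.

A symmetric matrix $R$, analytic for $\Im z>0$, is a {\it Herglotz function} if
$\Im R\geq0$ there. We use the following standard facts \cite{KK,Koo}.

(i) For a Herglotz function there are $b\geq0$ and a measure
$d\mu\geq\Im R(x+i0)\,dx$ on the real line such that
\begin{equation}
\label{pick}
\frac{R(z)-R(\zeta)^\dagger}{z-\bar\zeta}
=b+\frac1\pi\int\frac{d\mu(y)}{(y-\bar\zeta)(y-z)}.
\end{equation}

(ii) $R$ is a Stieltjes function if and only if both $R$ and $zR$ are Herglotz
functions. Equivalently, $R$ is a Herglotz function which is analytic and
non-negative on the negative axis.

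(iii) Elements of Herglotz functions, Cauchy integrals, and their sums and
products belong to the Smirnov class. A non-zero function $h$ of this class has
finite non-zero boundary values almost everywhere, and $\log|h|$ is bounded by the
Poisson integral of its boundary values.

\vspace{0.4cm}
\noindent{\bf The two kernels.}
\vspace{0.2cm}

Let $\HH$ be the Hilbert space of vector functions with scalar product
$\la f,h\ra=\frac1\pi\int f^\dagger wh\,dx$. For matrix functions the same
expression is a matrix. We define
\begin{equation}
\label{K}
K(x,y)=\frac{B(x)-B(y)}{x-y},\qquad
(Kf)(x)=\frac1\pi\int K(x,y)w(y)f(y)\,dy .
\end{equation}
This is the usual kernel of the N/D equation \cite{Ur}. Eq.~(\ref{unit}) keeps
its form under
\begin{equation}
\label{hat}
R\to\hat R=zR,\qquad B\to\hat B=xB,\qquad w\to\hat w=w/x .
\end{equation}
A hat on any quantity means that it is built with the new data. In particular
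$\hat K$ acts in $\hat\HH$, with weight $\hat w$, and its kernel is
\begin{equation}
\label{Khat}
\hat K(x,y)=\frac{xB(x)-yB(y)}{x-y}=yK(x,y)+B(x)=xK(x,y)+B(y).
\end{equation}
We put $P=1-K$ and $\hat P=1-\hat K$. For regular data $K$ and $\hat K$ are
compact and self-adjoint (Appendix A). In general we regard $P$ as a quadratic
form on the {\it test functions} $f$, those for which each $\varphi_i=w_if_i$ is
smooth with compact support in $\Delta_i$, and likewise for $\hat P$.

\vspace{0.4cm}
\noindent{\bf An inequality from unitarity.}
\vspace{0.2cm}

Let $R$ be any Herglotz function which obeys eq.~(\ref{unit}). Take a test
function $f$, with $\varphi=wf$, a constant vector $e$ and a point $\zeta$ with
$\Im\zeta>0$. Define
\begin{equation}
\label{Phi}
F_\epsilon(y)=\frac1\pi\int\frac{\varphi(x)\,dx}{y-x-i\epsilon}+\frac{e}{y-\zeta},
\qquad
\Phi(\zeta)(x)=\frac{B(x)+R(\zeta)}{x-\zeta}.
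\end{equation}
Since $\varphi$ is smooth, $(1+|y|)F_\epsilon$ converges uniformly as
$\epsilon\to0^+$. We call the limit of $F_\epsilon$ simply $F$.

Now evaluate $\frac1\pi\int F_\epsilon^\dagger\,d\mu\,F_\epsilon$ with
eq.~(\ref{pick}). The term in $b$ is non-negative and can be dropped at the cost of
an inequality. The part quadratic in $\varphi$ consists of two complex conjugate
pieces and equals
\begin{equation}
\label{quad}
\frac{2}{\pi^2}\,\Re\iint
\frac{\varphi(x)^\dagger R(x'+i\epsilon)\varphi(x')}{x'-x+2i\epsilon}\,dx\,dx' .
\end{equation}
In Appendix A it is shown that $R(x+i\epsilon)\varphi(x)$ converges in $L^1$.
Adding the terms which contain $e$, we get in the limit
\begin{equation}
\label{step}
\frac1\pi\int F^\dagger d\mu\,F\leq
\frac2\pi\Re\!\int F^\dagger R\varphi\,dx
-2\Re\Big\la\frac{R(\zeta)e}{x-\zeta},f\Big\ra
+e^\dagger\frac{\Im R(\zeta)}{\Im\zeta}e .
\end{equation}
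The same symmetrization as in eq.~(\ref{quad}), applied to the real matrix $B$,
gives
\[
\frac2\pi\Re\!\int F^\dagger B\varphi\,dx
=\la f,Kf\ra+2\Re\Big\la\frac{B\,e}{x-\zeta},f\Big\ra .
\]
Substituting $R=T-B$ in the first integral on the right side of eq.~(\ref{step}),
that side becomes
\[
2\Re\la T^\dagger F,f\ra-\la f,Kf\ra-2\Re\la\Phi(\zeta)e,f\ra
+e^\dagger\frac{\Im R(\zeta)}{\Im\zeta}e .
\]
The complex conjugate of eq.~(\ref{unit}) is $\Im R\geq TwT^\dagger$, so the left
side of eq.~(\ref{step}) is at least $\|T^\dagger F\|^2$. Completing the square,
\begin{equation}
\label{basic}
\la f,Pf\ra-2\Re\la\Phi(\zeta)e,f\ra+e^\dagger\frac{\Im R(\zeta)}{\Im\zeta}e
\;\geq\;\|f-T^\dagger F\|^2\;\geq\;0 .
\end{equation}
Note that only the open components of $T^\dagger F$ have been used. This is why
different thresholds and overlapping cuts cause no difficulty.

For a solution, $\hat R$ is also a Herglotz function, and eq.~(\ref{basic}) holds
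with hats as well. Taking $e=0$ we find the necessary conditions
\begin{equation}
\label{crit}
P\geq0,\qquad \hat P\geq0 .
\end{equation}

Let us call the data {\it subcritical} if they are regular and all the eigenvalues
of $K$ and $\hat K$ are smaller than one. Test functions are dense, so we can then
take $f=P^{-1}\Phi e$ in eq.~(\ref{basic}). Every solution therefore satisfies,
for $\Im z>0$,
\begin{equation}
\label{fmi}
\frac{\Im R(z)}{\Im z}\geq\la\Phi(z),P^{-1}\Phi(z)\ra,\qquad
\frac{\Im [zR(z)]}{\Im z}\geq\la\hat\Phi(z),\hat P^{-1}\hat\Phi(z)\ra .
\end{equation}

The converse also holds. Let $Q$ be an operator with $Q-1$ compact. Let $x_0>0$
be a point where $R(x_0+i0)$ exists and $w$ is continuous. Then
\begin{equation}
\label{bdry}
\lim_{\epsilon\to0^+}\epsilon\,\la\Phi(x_0+i\epsilon),Q\,\Phi(x_0+i\epsilon)\ra
=(T^\dagger wT)(x_0).
\end{equation}
For $Q=1$ the left side is a Poisson integral and the limit is immediate. The
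columns of $\sqrt\epsilon\,\Phi$ are bounded in $\HH$ and concentrate at $x_0$.
They thus tend weakly to zero, and a compact operator does not contribute.

A symmetric analytic $R$ which obeys eq.~(\ref{fmi}) is a Stieltjes function by
(ii), and it obeys eq.~(\ref{unit}) by eq.~(\ref{bdry}) with $Q=P^{-1}$. Hence,
{\it for subcritical data, eq.~(\ref{fmi}) characterizes the solutions.}

\vspace{0.4cm}
\noindent{\bf The N and D functions.}
\vspace{0.2cm}

In this subsection we only require that the data be regular and that 1 be an
eigenvalue of neither $K$ nor $\hat K$. The two matrix equations
\begin{equation}
\label{N}
N_0=B+KN_0,\qquad N_1=1+\hat KN_1
\end{equation}
then have real bounded solutions with $N_0=O(x^{-\gamma})$ and
$N_1-1=O(x^{-\gamma/2})$, constructed in Appendix A. From them we form
\begin{align}
D_0(z)&=1-\frac1\pi\int\frac{wN_0}{y-z}\,dy, &
M_0(z)&=\frac1\pi\int\frac{BwN_0}{y-z}\,dy,\nonumber\\
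D_1(z)&=-\frac z\pi\int\frac{wN_1}{y(y-z)}\,dy, &
M_1(z)&=1+\frac1\pi\int\frac{BwN_1}{y-z}\,dy .
\label{DM}
\end{align}
The standard N/D amplitude without CDD poles is $B+M_0D_0^{-1}$. The second pair
has a denominator which vanishes at threshold.

We collect these matrices in the block rows $N=(N_1,N_0)$, $M=(M_1,M_0)$ and
$D=(D_1,D_0)$, and we set
\[
W=\begin{pmatrix}M_1&M_0\\ D_1&D_0\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix},\qquad
\Xi(z)(x)=\frac{N(x)}{x-z}.
\]
The hatted quantities are $\hat N=(N_1,xN_0)$, $\hat M=(M_1,zM_0)$ and
$\hat D=(D_1/z,D_0)$. The columns of $\Xi$ lie in $\HH$ and those of $\hat\Xi$ in
$\hat\HH$. We claim that
\begin{equation}
\label{I}
P\,\Xi(z)=\frac{M(z)+B(x)D(z)}{x-z},
\end{equation}
and that the same holds with hats.

Indeed, by eqs.~(\ref{N}) and (\ref{DM}), each block of $M(z)+B(x)D(z)-N(x)$ is
the integral of $wN/\pi$ times a bracket. For $N_0$ and $N_1$ the brackets are,
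respectively,
\[
\frac{B(y)-B(x)}{y-z}-K(x,y),\qquad
\frac{B(y)}{y-z}-\frac{zB(x)}{y(y-z)}-\frac{\hat K(x,y)}{y}.
\]
By eq.~(\ref{Khat}) both are equal to $(z-x)K(x,y)/(y-z)$, which gives
eq.~(\ref{I}). With hats, the factors multiplying $\hat w\hat N/\pi$ are
\[
\frac{zB(y)-xB(x)}{y-z}-xK(x,y),\qquad
\frac{yB(y)-xB(x)}{y-z}-\hat K(x,y),
\]
and both are equal to $(z-x)\hat K(x,y)/(y-z)$.

From eq.~(\ref{DM}) one also has, with or without hats,
\[
\frac{M(z)-M(\zeta)}{z-\zeta}=\frac1\pi\int\frac{BwN\,dy}{(y-z)(y-\zeta)},\qquad
\frac{D(z)-D(\zeta)}{z-\zeta}=-\frac1\pi\int\frac{wN\,dy}{(y-z)(y-\zeta)}.
\]
Taking the scalar product of eq.~(\ref{I}) with $\Xi(\zeta)$ and using these
relations,
\[
(z-\bar\zeta)\la\Xi(\zeta),P\,\Xi(z)\ra=W(\zeta)^\dagger JW(z)-\Omega(z),
\qquad \Omega(z)=W(z)^TJW(z).
\]
If we take the adjoint and exchange $z$ and $\zeta$, we find
$\Omega(z)=-\Omega(\zeta)^\dagger$. So $\Omega$ is constant, and so is
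$\hat\Omega$.

The diagonal blocks of $\hat\Omega$ are those of $\Omega$ multiplied by $1/z$ and
by $z$. They must therefore vanish. The lower left block of both matrices is
$D_0^TM_1-M_0^TD_1$. For $z\to-\infty$ we have $D_0\to1$, $M_1\to1$,
$M_0=O(|z|^{-2\gamma})$ and $D_1=O(\log|z|)$, so this block equals 1. Thus
$\Omega=\hat\Omega=J$, that is,
\begin{equation}
\label{CD}
W^TJW=J,\qquad
W(\zeta)^\dagger JW(z)=J+(z-\bar\zeta)\la\Xi(\zeta),P\,\Xi(z)\ra ,
\end{equation}
and the same with hats. In particular $W(z)$ is invertible everywhere off the cut.

\vspace{0.4cm}
\noindent{\bf The general solution.}
\vspace{0.2cm}

Let the data be subcritical. To any matrix function $R$ we associate the pair
$u,v$ defined by
\begin{equation}
\label{uv}
\begin{pmatrix}R\\1\end{pmatrix}=W\begin{pmatrix}u\\v\end{pmatrix},
\qquad\hbox{so that}\qquad
\begin{pmatrix}zR\\1\end{pmatrix}=\hat W\begin{pmatrix}zu\\v\end{pmatrix}.
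\end{equation}
Eq.~(\ref{I}) says that $\Phi=P(\Xi_1u+\Xi_0v)$, with $\Xi=(\Xi_1,\Xi_0)$.
Eq.~(\ref{CD}) at $\zeta=z$ then gives $R-R^T=v^Tu-u^Tv$ and
\begin{align}
\frac{\Im R}{\Im z}-\la\Phi,P^{-1}\Phi\ra&=\frac{\Im(v^\dagger u)}{\Im z},
\nonumber\\
\frac{\Im(zR)}{\Im z}-\la\hat\Phi,\hat P^{-1}\hat\Phi\ra
&=\frac{\Im(z\,v^\dagger u)}{\Im z}.
\label{III}
\end{align}

Suppose first that $R$ is a solution. By eq.~(\ref{fmi}) both right sides are
non-negative. Since
\[
(u\pm iv)^\dagger(u\pm iv)=u^\dagger u+v^\dagger v\pm2\,\Im(v^\dagger u),
\]
the matrix $u+iv$ is invertible and $\theta=(u-iv)(u+iv)^{-1}$ is an analytic
symmetric contraction. By the maximum principle, the space of vectors with
$\theta(z)e=e$ does not depend on $z$. These vectors also satisfy
$\theta^\dagger e=e$, so the space reduces $\theta$ and, by symmetry, is closed
under complex conjugation.

Let $\Pi$ be the real orthogonal projector on its complement. On the range of $\Pi$
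define $\tau=i(1+\theta)(1-\theta)^{-1}$, and extend it by zero. Up to a common
invertible factor on the right, the pair is then
\begin{equation}
\label{pair}
u=\tau+1-\Pi,\qquad v=\Pi,\qquad \tau=\Pi\tau\Pi .
\end{equation}
For this pair $v^\dagger u=\tau$. So $\tau$ and $z\tau$ are Herglotz functions,
and $\tau$ is a Stieltjes function. Both $\Pi$ and $\tau$ are fixed by $R$.

Conversely, take any pair (\ref{pair}) with $\tau$ a Stieltjes function. Let us
show that $\DD=D_1u+D_0v$ is invertible for $\Im z>0$. Suppose that $\DD e=0$, and
put $\xi=(\Xi_1u+\Xi_0v)e$. Eq.~(\ref{CD}) gives
\[
0=e^\dagger\,\Im\tau\,e+\Im z\,\la\xi,P\xi\ra ,
\]
so that $\xi=0$. Then $(M_1u+M_0v)e=0$ by eq.~(\ref{I}). Because $W$ is
invertible, $ue=ve=0$ and hence $e=0$.

Therefore $R=(M_1u+M_0v)\DD^{-1}$ is analytic and symmetric. Eq.~(\ref{III})
applies to it with the pair $u\DD^{-1}$, $v\DD^{-1}$. Thus $R$ obeys
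eq.~(\ref{fmi}) and is a solution. Finally, multiply the first line of
eq.~(\ref{III}) by $\Im z$ and go to the cut with eq.~(\ref{bdry}). By (iii), $\DD$
has invertible boundary values almost everywhere. We arrive at the following
statement.

\vspace{0.3cm}
\noindent{\bf Result 1.} {\it For subcritical data the solutions are exactly the
amplitudes
\begin{equation}
\label{main}
T=B+(M_1u+M_0v)(D_1u+D_0v)^{-1},
\end{equation}
where $u,v$ are given by eq.~(\ref{pair}), $\Pi$ is a real orthogonal projector and
$\tau$ is a Stieltjes function. The correspondence with $(\Pi,\tau)$ is one to one.
Almost everywhere on the cut,
\begin{equation}
\label{inel}
\Im R-T^\dagger wT=(\DD^\dagger)^{-1}\,\Im\tau\;\DD^{-1}.
\end{equation}}

The generic case is $\Pi=1$; the others correspond to an infinite $\tau$ in some
directions. For $\Pi=1$,
\begin{equation}
\label{main2}
T=B+(M_0+M_1\tau)(D_0+D_1\tau)^{-1}.
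\end{equation}
The unphysical cuts enter only through $B$ and $W$, which are calculated once.
All the remaining freedom is in $\tau$. By eq.~(\ref{inel}), unitarity is exact
precisely where $\tau$ is real on the cut. For instance, every choice
\begin{equation}
\label{bare}
\tau(z)=\tau_\infty+\sum_k\frac{\beta_k\beta_k^T}{x_k-z},
\qquad \tau_\infty\geq0,\quad x_k>0,
\end{equation}
with real vectors $\beta_k$, gives an exactly unitary and symmetric amplitude with
the prescribed unphysical cuts and no ghost. These poles play the role of the
preexisting resonances of ref.~\cite{OO}. A continuous part in $\tau$ describes
the omitted channels.

For $L>0$ with the full range of unitarity one can apply Result 1 to
$(z-z_0)^Lp^{-L}Tp^{-L}$. Its weight $\rho\,p^{2L}/(x-z_0)^L$ is bounded. The zero of
order $L$ at $z_0$ then becomes a set of $L$ matrix conditions on $u,v$ through
eq.~(\ref{uv}).

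\section{Existence of solutions and number of ghosts.}

We now show that the necessary conditions (\ref{crit}) are also sufficient, with no
assumption on the growth of $B$ or $w$.

Choose intervals $\Delta_i^{(m)}$, $m\geq2$, which increase to $\Delta_i$ and have
compact closure in it. Let $w^{(m)}_i$ be $(1-1/m)w_i$ on $\Delta_i^{(m)}$ and zero
elsewhere. If eq.~(\ref{crit}) holds, the eigenvalues of both kernels for the
weight $w^{(m)}$ are at most $1-1/m$. These data are subcritical, and Result 1
provides a solution $R_m$.

For $m\geq k$, $R_m$ is also a solution for the smaller weight $w^{(k)}$, and so it
obeys eq.~(\ref{fmi}) for that weight. At $z=i$ the first inequality gives
\begin{equation}
\label{bound}
\Im R_m(i)\geq c_1R_m(i)^\dagger R_m(i)-c_2 ,
\end{equation}
with $c_1>0$ and $c_2$ independent of $m$. Hence $R_m(i)$ is bounded. Herglotz
functions bounded at one point form a normal family, so a subsequence converges
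locally uniformly to a function $R$. Eq.~(\ref{fmi}) passes to the limit. Thus $R$ is
a solution for every $w^{(k)}$, and therefore for $w$.

For subcritical data, $\Pi=1$ and $\tau=0$ give an exactly unitary solution. In
Appendix B we show that one also exists when the largest eigenvalue is exactly one.

\vspace{0.3cm}
\noindent{\bf Result 2.} {\it A solution of eqs.~(\ref{disp}) and (\ref{unit})
exists if and only if the forms $1-K$ and $1-\hat K$ are both non-negative. For
regular data this means that neither $K$ nor $\hat K$ has an eigenvalue larger than
one, and an exactly unitary solution then exists.}
\vspace{0.3cm}

Let us see what happens when the criterion fails. We denote by $\kappa$ and
$\hat\kappa$ the largest dimensions of spaces of test functions on which $P$ and
$\hat P$ are negative. For regular data they are the numbers of eigenvalues of $K$
and $\hat K$ larger than one.

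A {\it solution with poles} is a function $R=R_s+R_p$ which obeys
eq.~(\ref{unit}). Here $R_s$ is a Stieltjes function, and $R_p$ is a real symmetric
rational matrix which vanishes at infinity and has no poles on $[0,\infty)$. Such a
matrix has a minimal realization \cite{GLR}
\[
R_p(z)=\Gamma^TS(A-z)^{-1}\Gamma .
\]
The matrices are real, $S$ and $SA$ are symmetric, $S$ is invertible, and the
columns of the $A^k\Gamma$ span the whole space. Let $d_+$ and $d_-$ be the numbers
of positive and negative eigenvalues of $S$. Their sum is the number of poles with
multiplicity. For simple poles with residues of rank one, a real pole with the sign
of a bound state counts in $d_+$, a real ghost counts in $d_-$, and a complex
conjugate pair counts once in each. One has
\begin{equation}
\label{Lp}
\frac{R_p(z)-R_p(\zeta)^\dagger}{z-\bar\zeta}
=\big[(A-\zeta)^{-1}\Gamma\big]^\dagger S\,\big[(A-z)^{-1}\Gamma\big],
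\end{equation}
and the same for $zR_p$ with $SA$ in place of $S$. Since $A$ has no eigenvalue in
$[0,\infty)$, the matrix $E=\sqrt{-A}$ is real and $SA=-E^TSE$. So $SA$ has $d_+$
negative eigenvalues.

Now $R_s$ is a solution for the data $B+R_p$. By eqs.~(\ref{crit}) and (\ref{Lp}),
\[
\la f,Pf\ra\geq\eta^\dagger S\eta,\qquad
\eta=\frac1\pi\int(A-x)^{-1}\Gamma\,wf\,dx .
\]
It follows that $\kappa\leq d_-$. The same argument with hats gives
$\hat\kappa\leq d_+$.

These bounds are attained. Let the data be regular, with no eigenvalue of $K$ or
$\hat K$ equal to one, and take $R=M_0D_0^{-1}$. Assume that $D_0^{-1}$ is bounded
near the cut and near infinity, so that no pole lies on the cut itself. Then $R$
has finitely many poles, and we let $R_p$ be the sum of their principal parts. From
eqs.~(\ref{I}) and (\ref{CD}),
\begin{equation}
\label{ker}
\frac{R(z)-R(\zeta)^\dagger}{z-\bar\zeta}=\la\Phi(\zeta),P^{-1}\Phi(z)\ra ,
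\end{equation}
and the same with hats. By eq.~(\ref{bdry}), $R$ is exactly unitary.

We must check that $R-R_p$ is a Stieltjes function. The function $M_0/(z+i)$ is in
the Hardy space $H^2$, because $BwN_0/(y+i)$ is integrable and square integrable.
The same is then true of $(R-R_p)/(z+i)$. So $R-R_p$ is the Poisson integral of its
boundary values, whose imaginary part is non-negative. It is also real and analytic
on the negative axis, where it increases from the value zero at $-\infty$. By (ii) it
is a Stieltjes function.

Next, multiply eq.~(\ref{ker}) by $h(\zeta)^\dagger$ and $h(z)$, with $h$ a vector
polynomial, and integrate both variables around all the poles. The part $R-R_p$
does not contribute. By eq.~(\ref{Lp}) the left side becomes $\eta^\dagger S\eta$,
where $\eta=\oint(A-z)^{-1}\Gamma h\,dz$ can be any vector. The right side is the form
$P^{-1}$ evaluated on a function linear in $h$, and $P^{-1}$ has $\kappa$ negative
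eigenvalues. Thus $d_-\leq\kappa$. With hats, $d_+\leq\hat\kappa$.

\vspace{0.3cm}
\noindent{\bf Result 3.} {\it Every solution with poles has $d_-\geq\kappa$ and
$d_+\geq\hat\kappa$, whatever its CDD poles and inelasticity. Under the assumptions
stated before eq.~(\ref{ker}), the standard N/D amplitude has exactly $d_-=\kappa$
and $d_+=\hat\kappa$.}
\vspace{0.3cm}

Under those assumptions, a ghost found with the standard equations cannot be
removed by adding CDD poles or further channels. The unphysical cuts themselves
have to be changed.

\section{The scalar sector and chiral symmetry.}

Let us first recover ref.~\cite{OO}. For an S-wave with $B=0$ we have $N_0=0$,
$N_1=1$, $M_0=0$ and $M_1=D_0=1$. The remaining function is
\[
D_1(z)=G(z)\equiv-\frac z\pi\int\frac{\rho(y)\,dy}{y(y-z)}=g(s)-g(s_1).
\]
Eq.~(\ref{main2}) becomes $T=(\tau^{-1}+G)^{-1}$. This is eq.~(\ref{OO}) with
$\tau^{-1}=(T^\infty)^{-1}+g(s_1)$. Result 1 also tells us that this amplitude has no
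poles on the physical sheet just when $\tau$ is a Stieltjes function, possibly
infinite in some directions.

A non-zero scalar Stieltjes function is strictly positive below threshold. Hence
an elastic amplitude with $B=0$ and an Adler zero must have such a pole, of the kind
known from the O($N$) model \cite{CJP}. The unphysical cuts are thus needed to
reconcile chiral symmetry with analyticity. We now determine what they must satisfy.

Let the data be subcritical. Suppose that matching to $\chi$PT at a point $z_A<0$
fixes the real symmetric matrices $R_A=R(z_A)$ and $R_A'=R'(z_A)$. Put
\[
\Phi_A=\frac{B(x)+R_A}{x-z_A},\qquad
\hat\Phi_A=\frac{xB(x)+z_AR_A}{x-z_A}.
\]
Letting $z\to z_A$ in eq.~(\ref{fmi}), we find
\begin{align}
\alpha&\equiv R'_A-\la\Phi_A,P^{-1}\Phi_A\ra\geq0,\nonumber\\
\hat\alpha&\equiv R_A+z_AR_A'-\la\hat\Phi_A,\hat P^{-1}\hat\Phi_A\ra\geq0 .
\label{match}
\end{align}

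Assume, conversely, that $\alpha$ and $\hat\alpha$ are positive definite. Apply
eq.~(\ref{uv}) to the linear function $R_A+(z-z_A)R_A'$. In the limit $z\to z_A$,
eq.~(\ref{III}) gives $v^Tu=\hat\alpha+|z_A|\alpha>0$, so $v(z_A)$ is invertible.
Let $\tau_0$ and $\tau_1$ be the value and the derivative of $uv^{-1}$ at $z_A$. The
same equation gives
\[
v^T\tau_1v=\alpha,\qquad v^T(\tau_0+z_A\tau_1)v=\hat\alpha .
\]
Hence $0<\tau_1<\tau_0/|z_A|$. Now define
\begin{equation}
\label{taum}
\tau(z)=\tau_0\big[\tau_0-(z-z_A)\tau_1\big]^{-1}\tau_0 .
\end{equation}
It has the value $\tau_0$ and the derivative $\tau_1$ at $z_A$. Diagonalizing the two
quadratic forms together, one sees that it has the form (\ref{bare}), with $n$ poles
above threshold. Also $D_0+D_1\tau=v^{-1}$ at $z_A$, which is invertible. So
eq.~(\ref{main2}) reproduces $R_A$ and $R_A'$.

\vspace{0.3cm}
\noindent{\bf Result 4.} {\it For subcritical data, the conditions (\ref{match}) are
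necessary for a solution to have the value $R_A$ and the slope $R_A'$ at $z_A$. When
they hold strictly they are sufficient, and eqs.~(\ref{main2}) and (\ref{taum}) give
an exactly unitary solution.}
\vspace{0.3cm}

Consider one channel with an Adler zero, $T(z_A)=0$ and $T'(z_A)=1/f^2$, at a point
where $B$ is analytic. For the isoscalar $\pi\pi$ wave at lowest order,
$z_A=-7m_\pi^2/2$ and $f$ is the pion decay constant \cite{We,OO}. Then
$\Phi_A=K(x,z_A)$ and $\hat\Phi_A=\hat K(x,z_A)$, and eq.~(\ref{match}) becomes
\begin{equation}
\label{window}
K(z_A,z_A)+\la\Phi_A,P^{-1}\Phi_A\ra\;\leq\;\frac1{f^2}\;\leq\;
-\frac{\hat K(z_A,z_A)+\la\hat\Phi_A,\hat P^{-1}\hat\Phi_A\ra}{|z_A|}.
\end{equation}
Both limits depend only on the unphysical cuts and the phase space, and every slope
strictly between them occurs. For $B=0$ both are zero. The distant part of the cuts
contributes to eq.~(\ref{window}), so there is no conflict with the small low energy
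effect estimated in ref.~\cite{OO}.

\vspace{0.4cm}
\noindent{\bf A one pole example.}
\vspace{0.2cm}

Take one channel and $B=r/(t-z)$ with $t<z_A$. Define
\begin{equation}
\label{It}
I(t)=\frac1\pi\int\frac{w\,dx}{|x-t|^2},\qquad
\hat I(t)=\frac1\pi\int\frac{w\,dx}{x\,|x-t|^2}.
\end{equation}
Both kernels have rank one, with eigenvalues $rI$ and $rt\hat I$. Result 2 gives
$-1/(|t|\hat I)\leq r\leq1/I$. By Result 3, a stronger repulsion produces a ghost and a
stronger attraction produces a bound state. With $\ell=f^2/(z_A-t)^2$,
eq.~(\ref{window}) reads
\begin{equation}
\label{ex}
I+\ell\;\leq\;\frac1r\;\leq\;|t|\Big(\frac{\ell}{|z_A|}-\hat I\Big).
\end{equation}

This can be checked directly. The lowest order amplitude of ref.~\cite{OO} is
\[
T^{-1}=\frac{f^2}{z-z_A}+a+G(z),
\]
with $a$ a subtraction constant. On $(-\infty,z_A)$ it decreases from $+\infty$ to
$-\infty$, so $T$ has exactly one pole $t$ there. Its residue is given by
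$1/r=I+\ell$. When there is no bound state, this amplitude is therefore a solution of
the problem in which its own ghost stands for the left hand cut, and it saturates the
first inequality in eq.~(\ref{ex}).

\section{Convergence of the expansion in the unphysical cuts.}

The criterion can be tested directly from the discontinuities. Let the data be
regular and write $B_{ij}(z)=\int d\lambda_{ij}(t)/(t-z)$, where the integral runs
over the real and complex unphysical cuts. Then
\[
K_{ij}(x,y)=\int\frac{d\lambda_{ij}(t)}{(t-x)(t-y)},\qquad
\hat K_{ij}(x,y)=\int\frac{t\,d\lambda_{ij}(t)}{(t-x)(t-y)}.
\]
Let $I_i$ and $\hat I_i$ be the integrals (\ref{It}) for channel $i$. By the Schwarz
inequality, the $ij$ blocks of $K$ and $\hat K$ have norms at most
\begin{equation}
\label{norms}
k_{ij}=\int\sqrt{I_iI_j}\;|d\lambda_{ij}|,\qquad
\hat k_{ij}=\int|t|\sqrt{\hat I_i\hat I_j}\;|d\lambda_{ij}| .
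\end{equation}
Thus $\|K\|$ and $\|\hat K\|$ do not exceed $\nu$, the larger of the norms of these two
$n\times n$ matrices.

If $\nu<1$ the data are subcritical and the iteration of eq.~(\ref{N}) converges.
Apart from the first few terms, the two series lie in $\HH$ and $\hat\HH$
respectively (Appendix A). From there on, the remainder of each series is at most
$1/(1-\nu)$ times its first neglected term in norm, and these terms decrease at least
as powers of $\nu$.

The integrals (\ref{DM}) are continuous linear functionals of the remainders, locally
uniformly in $z$. So $W$ converges geometrically off the cut. For fixed $\tau$, the same
holds for the amplitude (\ref{main2}) on compact subsets of the upper half plane. Its
zeroth order is eq.~(\ref{OO}). The condition $\nu<1$ therefore guarantees the
convergence of a perturbative treatment of the unphysical cuts, as proposed in
ref.~\cite{OO}.

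\section{Conclusions}

We have extended the general N/D structure of ref.~\cite{OO} to coupled channel
amplitudes which keep their unphysical cuts. Ghost free solutions exist exactly when
the kernels $K$ and $\hat K$ are bounded above by one. For subcritical data they are all
given by eq.~(\ref{main}), in which a single Stieltjes function contains the CDD poles
and the inelasticity. When the criterion fails, the two kernels count the unavoidable
poles. Matching to a chiral value and slope reduces to the two inequalities
(\ref{match}).

The unphysical cuts are an input throughout, and we have not imposed the crossing
relations which connect them with other partial waves. If $B$ grows, as it does for
elementary vector exchange, and unitarity is imposed up to infinite energy, the
existence criterion and the lower bounds of Result 3 apply, but Result 1 does not. We
have also not described all the solutions when an eigenvalue equals one.

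\appendix
\section{Estimates}

{\bf The kernels.} Put $X=1+\max(x,y)$ and $Y=1+\min(x,y)$. Use the mean value
theorem if $X\leq2Y$, and $|x-y|\geq X/2$ otherwise. Eq.~(\ref{reg}) then gives
\[
|K(x,y)|\leq CX^{-1}Y^{-\gamma},\qquad
|\hat K(x,y)|\leq CX^{-\gamma}\leq C(1+x)^{-\gamma/2}(1+y)^{-\gamma/2}.
\]
Both operators are therefore Hilbert--Schmidt. They are self-adjoint because $B$ is real
and symmetric.

The operator $\hat K$ maps the constants, and all of $\hat\HH$, to functions bounded by
$C(1+x)^{-\gamma/2}$. These belong to $\hat\HH$. So $N_1=1+\hat P^{-1}\hat K1$ solves the
second equation (\ref{N}) and has the stated behaviour.

The operator $K$ maps functions $O((1+x)^{-\sigma})$ to functions
$O((1+x)^{-\sigma-\gamma})$ if $0<\sigma<1-\gamma$. It maps $\HH$ to functions
$O((1+x)^{-1/2-\gamma})$. Let $m$ be the first integer with $(m+1)\gamma>1/2$. Then the
columns of $K^mB$ lie in $\HH$, and
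\[
N_0=B+KB+\dots+K^{m-1}B+P^{-1}K^mB
\]
solves the first equation (\ref{N}) and is $O((1+x)^{-\gamma})$.

\vspace{0.3cm}
\noindent{\bf Boundary values.} The $ii$ element of eq.~(\ref{unit}) gives
$w_j|T_{ji}|^2\leq\Im R_{ii}$, and the right side is locally integrable. So $R_{ij}(x+i0)$
is locally square integrable in $\Delta_j$, for every $i$. By (iii) and Jensen's
inequality, $R_{ij}(x+i\epsilon)$ is then bounded in $L^2$ on compact subsets of
$\Delta_j$, uniformly for small $\epsilon$. Since it converges almost everywhere, it
converges there in $L^1$. This justifies the limit in eq.~(\ref{step}).

\vspace{0.3cm}
\noindent{\bf Subtractions.} Suppose that $B\to0$ and that all the $w_i$ are bounded
below at large $x$. Allow $R$ to be given by a once subtracted integral over the cut.
Eq.~(\ref{unit}) bounds $T$, and hence $R$, on the distant part of the cut. By (iii), $R$
is then bounded for large $|z|$. It follows that $R$ has the form (\ref{disp}), with a
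constant $c$ whose sign is not yet known.

On $[\Lambda,2\Lambda]$ the mean value of $T^\dagger wT$ is at most
$\mu([\Lambda,2\Lambda])/\Lambda$, which tends to zero. On the other hand,
$R(\Lambda x+i0)$ tends to $c$ in measure on $[1,2]$, by Kolmogorov's weak $L^1$ bound for
Cauchy integrals \cite{Koo}. Hence $c=0$. A subtraction constant is thus a condition on
$\tau$ and not an additional freedom.

\section{Exact unitarity when an eigenvalue equals one}

Let the data be regular and satisfy eq.~(\ref{crit}). For $0<\delta\leq1$ the weight
$w/(1+\delta)$ is subcritical. Let $R_\delta$ be its solution with $\Pi=1$ and $\tau=0$.
In terms of the original scalar product, eq.~(\ref{ker}) reads
\[
\frac{R_\delta(z)-R_\delta(\zeta)^\dagger}{z-\bar\zeta}
=\la\Phi_\delta(\zeta),(1+\delta-K)^{-1}\Phi_\delta(z)\ra .
\]
Write $(1+\delta-K)^{-1}=\delta^{-1}E_0+Q_\delta$, where $E_0$ projects on the finite
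dimensional kernel of $P$. As $\delta\to0$, $Q_\delta$ converges in norm to an operator
$Q\geq0$ with $Q-1$ compact.

All the $R_\delta$ are solutions for the weight $w/2$, so they are locally bounded, as in
eq.~(\ref{bound}). The analytic functions $a_\delta=\delta^{-1/2}E_0\Phi_\delta$ are then
locally bounded too, since $\la a_\delta,a_\delta\ra\leq\Im R_\delta/\Im z$. Along a
subsequence we obtain a Stieltjes function $R$ and an analytic function $a$ with
\begin{equation}
\label{lim}
\frac{R(z)-R(\zeta)^\dagger}{z-\bar\zeta}
=\la\Phi(\zeta),Q\,\Phi(z)\ra+\la a(\zeta),a(z)\ra .
\end{equation}

Compare this with eq.~(\ref{pick}), where now $b=0$. Since $Q\geq0$, the map
\[
\sum_k\frac{e_k}{y-z_k}\;\mapsto\;\sum_ka(z_k)e_k
\]
is well defined and bounded on a subspace of $L^2(\mu)$. Each component of $a$ is
therefore a Cauchy integral $\int h^\dagger d\mu/(y-z)$ with $h\in L^2(\mu)$. It has finite
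boundary values almost everywhere. Set $\zeta=z=x+i\epsilon$ in eq.~(\ref{lim}) and
multiply by $\epsilon$. The last term tends to zero for almost all $x$, and
eq.~(\ref{bdry}) gives $\Im R=T^\dagger wT$.

\end{document}
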